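# Sharp existence and uniqueness thresholds for the dual-polar Orlicz–Minkowski problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xing, Ye and Zhu solved the general dual-polar Orlicz–Minkowski problem when the integrand $G$ of the dual volume grows at least like $t^{n-1}$. We replace this hypothesis by a necessary and sufficient condition. Under regularity assumptions we also characterize solvability for a fixed concave or convex Orlicz function $\varphi$. For $\varphi=s^p$ and $G=t^q$ with $p,q>0$, the problem is solvable for all measures exactly when $p+q>n-1$, or $p+q=n-1$ and $p\ge1$. We also determine all such $(p,q)$ for which it always has exactly one solution. This range contains exponents $p<1$ if and only if $q>n-1$.

## 1. Introduction

Let $n\ge2$. Let $B$ and $S$ be the unit ball and unit sphere of $\mathbb R^n$, and write $\sigma$ or $du$ for spherical measure. We use the following classes.

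- $\mathcal K$ is the set of convex bodies with the origin $o$ in their interior.
- $\mathcal M$ is the set of finite Borel measures on $S$ not concentrated on a closed hemisphere.
- $\mathcal I$ is the set of increasing homeomorphisms $\varphi$ of $[0,\infty)$ with $\varphi(1)=1$.
- $\mathcal G$ is the set of continuous $G:(0,\infty)\times S\to(0,\infty)$ such that each $G(\cdot,u)$ increases strictly from $0$ to $\infty$.

For $Q\in\mathcal K$ with support function $h_Q$, put
$$A(Q)=\int_S\varphi(h_Q)\,d\mu,\qquad D(Q)=\int_S G\big(1/h_Q(u),u\big)\,du .$$
Thus $D(Q)=\widetilde V_G(Q^\circ)$ is the general dual volume of the polar body. Fix $c>0$. The general dual-polar Orlicz–Minkowski problem is
$$\text{minimize } A(Q)\ \text{ over } Q\in\mathcal K \text{ with } D(Q)=c. \tag{P}$$
In [7], $c=D(B)$. The homogeneous version in [7] is also of the form (P), with $c=1$ and $G$ rescaled in its first variable.

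### Previous results

For the volume, $G=t^n/n$, the problem goes back to Petty [5] and Lutwak [4]. Its Orlicz forms were studied by Zhu, Hong and Ye [8] and by Luo, Ye and Zhu [3]. The latter proved existence for all $\varphi\in\mathcal I$ and $\mu\in\mathcal M$, and uniqueness for convex $\varphi$.

To my knowledge, the best result for general $G$ is that of Xing, Ye and Zhu [7, Theorem 4.7 and Corollary 4.8]:

> Suppose $G\in\mathcal G$ and $\inf_{t\ge1,\,u\in S}t^{-q}G(t,u)>0$ for some $q\ge n-1$. Then (P) has a solution for all $\varphi\in\mathcal I$ and $\mu\in\mathcal M$. If also $\varphi$ and $G(\cdot,u)$ are convex, the solution is unique and depends continuously on $\mu$.

For $\varphi=s^p$ and $G=t^q$, this gives existence for $q\ge n-1$, and uniqueness if in addition $p\ge1$.

### New results

The first theorem requires no further assumption on $G$.

**Theorem 1.** *Let $G\in\mathcal G$. Then (P) has a solution for every $\varphi\in\mathcal I$ and every $\mu\in\mathcal M$ if and only if*
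$$\int_S G\Big(\frac{a}{|u-v|},u\Big)\,du=\infty\qquad\text{for all } a>0,\ v\in S. \tag{1}$$

For $G=g(t)$, condition (1) says $\int_1^\infty g(t)t^{-n}dt=\infty$. It holds, for example, for $g(t)=t^{n-1}/\log(e+t)$, which [7] does not cover.

For a fixed $\varphi$, much slower growth can suffice.

**Theorem 2.** *Let $\varphi\in\mathcal I$ and $G\in\mathcal G$. Suppose that for some $0<q_0\le q_1$,*
$$\lambda^{q_0}\le G(\lambda t,u)/G(t,u)\le\lambda^{q_1}\qquad(\lambda\ge1,\ t>0,\ u\in S). \tag{2}$$

*(a) Let $\varphi$ be concave. Then (P) has a solution for every $\mu\in\mathcal M$ if and only if, for every $v\in S$,*
$$\limsup_{\varepsilon\downarrow0}\frac1{\varphi(\varepsilon)}\int_S G\Big(\frac1{|u-v|},u\Big)\min\Big\{1,\frac{\varepsilon}{|u-v|}\Big\}\,du=\infty. \tag{3}$$

*(b) Let $\varphi$ be convex with $\sup_{0<s\le1}\varphi(2s)/\varphi(s)<\infty$. Then (P) has a solution for every $\mu\in\mathcal M$ if, for every $v\in S$,*
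$$\int_S\frac{G(1/|u-v|,u)}{\varphi(|u-v|)}\,du=\infty. \tag{4}$$
*This condition is also necessary if $s\mapsto G(1/s,u)$ is convex for each $u$.*

The last convexity assumption holds for all convex $G\in\mathcal G$ and for all powers $t^q$, $q>0$.

**Corollary 3.** *Let $\varphi=s^p$ and $G=t^q$ with $p,q>0$.*

*(a) Problem (P) has a solution for every $\mu\in\mathcal M$ if and only if either $p+q>n-1$, or $p+q=n-1$ and $p\ge1$.*

*(b) Let $k=(n-1)/(p+q)\ge1$. Then (P) has a solution whenever $\mu\in\mathcal M$ has a density in $L^k(S)$. If $k>1$, there is $\mu\in\mathcal M$ with a density in every $L^{k'}$, $k'<k$, for which (P) has no solution.*

To state the uniqueness theorem, let $q>n-1$ and $\theta\in S$. Let $X^\theta$ be the random vector in $(0,\infty)^n$ with density proportional to $|\theta\cdot x|^{q-n}e^{-x_1-\dots-x_n}$. Define
$$p_*=p_*(n,q)=1-\inf_{\theta,a\in S}\ \frac{\operatorname{Var}(a\cdot X^\theta)}{\sum_i a_i^2\,\mathbb E X_i^\theta}. \tag{5}$$
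For $0<q\le n-1$, put $p_*=1$.

For positive continuous functions on $S$, write
$$[f]=\{x:x\cdot u\le f(u)\text{ for all }u\in S\},\qquad M_{p,t}(f_0,f_1)=\big((1-t)f_0^p+tf_1^p\big)^{1/p}.$$
Thus $[M_{p,t}(h_K,h_L)]$ is the usual $L_p$ combination of $K$ and $L$.

**Theorem 4.** *Let $G=t^q$ and $p,q>0$.*

*(a) If $p\ge p_*$, $\varphi\in\mathcal I$ and $s\mapsto\varphi(s^{1/p})$ is convex, then (P) has at most one solution for each $\mu\in\mathcal M$.*

*(b) For $\varphi=s^p$, problem (P) has exactly one solution for every $\mu\in\mathcal M$ if and only if*
$$p+q\ge n-1\quad\text{and}\quad p\ge p_*(n,q).$$

*(c) The inequality*
$$D\big([M_{p,t}(h_K,h_L)]\big)\le(1-t)D(K)+tD(L) \tag{6}$$
*holds for all $K,L\in\mathcal K$ and $t\in[0,1]$ if and only if $p\ge p_*$.*

*(d) For $q>n-1$, the number $p_*$ is continuous in $q$, satisfies $\max\{0,n-q\}\le p_*<1$, and vanishes exactly when $q=n$. Moreover $p_*(2,q)=2-q$ for $1\le q\le2$.*

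Formula (5) is a finite-dimensional minimization; I have no closed form for it beyond the cases in (d). In the range of Theorem 4(b), the solution depends continuously on $\mu$ (see Lemma 5).

For $q=n$, inequality (6) is known. The case $p=1$ is due to Firey [2], and all $p>0$ follow from Saroglou's dual log-Brunn–Minkowski inequality [6, Section 6]. Uniqueness for $q=n$ can also be deduced from Saroglou's inequality, and we use his triangulation idea in Section 5. The Brunn–Minkowski inequalities for dual quermassintegrals studied in [1] are different: they concern the combination itself, whereas (6) concerns its polar.

## 2. The relaxed problem

Put $F(s,u)=G(1/s,u)$ and $F(0,u)=\infty$. We usually suppress the variable $u$. By Dini's theorem, $\min_uF(s,u)\to\infty$ as $s\downarrow0$.

Let $\mathcal C$ be the set of all compact convex sets containing $o$. Both $A$ and $D(Q)=\int F(h_Q)\,du$ are defined on $\mathcal C$. The functional $A$ is continuous. The functional $D$ decreases under inclusion and is lower semicontinuous by Fatou's lemma. If $D(Q)<\infty$, then $h_Q>0$ $\sigma$-almost everywhere. Consider
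$$\text{minimize } A(Q)\ \text{ over } Q\in\mathcal C \text{ with } D(Q)\le c. \tag{R}$$

When $v\in S$ is fixed, we write
$$r=r(u)=|u-v|,\qquad S_-=\{u\in S:u\cdot v\le0\},\qquad H=\{x\in B:x\cdot v\le0\}.$$
The support function of the half-ball $H$ equals $1$ on $S_-$ and $\sin\angle(u,v)$ elsewhere. Hence
$$r/2\le h_H\le r. \tag{7}$$
If $Q\in\mathcal C\setminus\mathcal K$ and $Q\subset RB$, then $h_Q(v)=0$ for some $v$. For that $v$,
$$h_Q\le Rr. \tag{8}$$

For $\mu\in\mathcal M$, the function $w\mapsto\int(u\cdot w)_+\,d\mu(u)$ has a positive minimum on $S$. So there is $\eta>0$ with $\mu\{u:u\cdot w\ge\eta\}\ge\eta$ for all $w\in S$. With $R(Q)=\max_{x\in Q}|x|$, it follows that
$$\mu\{h_Q\ge\eta R(Q)\}\ge\eta,\qquad A(Q)\ge\eta\,\varphi(\eta R(Q))\qquad(Q\in\mathcal C). \tag{9}$$
Also, $D(Q)\le c$ implies $R(Q)\ge R_0$ for some $R_0=R_0(G,c)>0$.

**Lemma 5.** *Let $\varphi\in\mathcal I$, $G\in\mathcal G$ and $\mu\in\mathcal M$.*

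*(a) Problem (R) has a minimizer.*

*(b) The solutions of (P) are exactly the minimizers of (R) that lie in $\mathcal K$.*

*(c) A solution $Q$ of (P) equals $\{x:x\cdot u\le h_Q(u)\text{ for all }u\in\operatorname{supp}\mu\}$.*

*(d) If $\mu_j\to\mu$ weakly in $\mathcal M$ and $Q_j$ minimizes (R) for $\mu_j$, then $(Q_j)$ is bounded and each of its limit points minimizes (R) for $\mu$.*

*Proof.* (a) Large balls are admissible. Apply (9), Blaschke's selection theorem and the lower semicontinuity of $D$.

(b) If $Q$ is admissible for (R) and $\varepsilon>0$, then $t(Q+\varepsilon B)$ is admissible for (P) for some $t\le1$. So the two infima agree. A minimizer of (R) in $\mathcal K$ has $D=c$, since otherwise it could be shrunk.

(c) The displayed body contains $Q$ and has the same value of $A$. If it were larger than $Q$, it would be a minimizer of (R) in $\mathcal K$ with $D<c$.

(d) The functions $w\mapsto\int(u\cdot w)_+\,d\mu_j$ converge uniformly, so one $\eta$ works in (9) for all $j$. Comparison with a fixed large ball then bounds $(Q_j)$. Limit points are admissible, and the inequality $\int\varphi(h_{Q_j})\,d\mu_j\le\int\varphi(h_Q)\,d\mu_j$ passes to the limit for each admissible $Q$. ∎

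Each existence proof below shows that every minimizer of (R) lies in $\mathcal K$. So whenever the solution is also unique, part (d) gives its continuity in $\mu$.

## 3. Proof of Theorem 1

If (1) holds, then (8) gives $D=\infty$ on $\mathcal C\setminus\mathcal K$. Lemma 5 yields a solution.

Suppose that (1) fails at $v$. By (7) and dominated convergence, $D(bH)\le c$ for some $b\ge1$. We will take $\mu=\sigma+M\delta_v$ and a concave $\varphi\in\mathcal I$ with $\varphi(s)\ge s/2$. They will be chosen so that the atom acts as an exact penalty and forces $h_Q(v)=0$.

For any such $\varphi$ and $M$, a solution $Q$ satisfies
$$\tfrac12\int h_Q\,du\le A(Q)\le A(bH)\le b\,\sigma(S).$$
Hence $Q\subset RB$ for some $R\ge b$ independent of $\varphi$ and $M$. Consider the compact sets
$$\mathcal X=\{Q\in\mathcal C:Q\subset RB,\ D(Q)\le c\},\qquad\mathcal X_0=\{Q\in\mathcal X:h_Q(v)=0\}.$$
Both contain $bH$. For $Q,Q'\in\mathcal X$ define
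$$d(Q,Q')=R\int_S\frac{|h_Q-h_{Q'}|}{\max\{h_Q,h_{Q'}\}}\,du\ \le\ W:=R\,\sigma(S).$$
Every concave $\varphi\in\mathcal I$ satisfies $\varphi(t)-\varphi(s)\le\varphi(t)(t-s)/t\le R(t-s)/t$ for $0\le s<t\le R$. Therefore
$$\int_S|\varphi(h_Q)-\varphi(h_{Q'})|\,du\le d(Q,Q'). \tag{10}$$

Put
$$\omega(\varepsilon)=\sup\Big\{\inf_{Q'\in\mathcal X_0}d(Q,Q'):\ Q\in\mathcal X,\ h_Q(v)\le\varepsilon\Big\}.$$
This function is nondecreasing, is at most $W$, and does not depend on $\varphi$. Moreover $\omega(0+)=0$. Indeed, if $Q_j\in\mathcal X$ and $h_{Q_j}(v)\to0$, a subsequence converges to some $Q'\in\mathcal X_0$. Since $h_{Q'}>0$ almost everywhere, $d(Q_j,Q')\to0$ along it by dominated convergence.

Choose $1\ge\varepsilon_1>\varepsilon_2>\dots\to0$ with $\omega(\varepsilon_k)\le2^{-k}W$, and set
$$\psi(s)=\sum_{k\ge1}2^{-k}\min\{1,s/\varepsilon_k\},\qquad\varphi(s)=\frac{s+\psi(s)}2,\qquad M=4W.$$
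Then $\varphi\in\mathcal I$ is concave and $\varphi(s)\ge s/2$. Given $s>0$, let $k$ be the least index with $\varepsilon_k\le s$. Then
$$\omega(s)\le2^{1-k}W\le2W\psi(s)<M\varphi(s).$$

If $Q$ solved (P), then $Q\in\mathcal X$ and $h_Q(v)>0$. So some $Q'\in\mathcal X_0$ would satisfy $d(Q,Q')<M\varphi(h_Q(v))$. By (10), $A(Q')<A(Q)$, contradicting Lemma 5(b). ∎

## 4. Proofs of Theorem 2 and Corollary 3

When (1) fails, sets outside $\mathcal K$ are admissible for (R), so the compactness argument of [4, 7] cannot work. We exclude such sets by using minimality.

Assume (2), where we may take $q_1\ge1$. With $c_0=1-2^{-q_0}$, condition (2) gives, for $s,\varepsilon>0$,
$$c_0F(s)\min\{1,\varepsilon/s\}\le F(s)-F(s+\varepsilon)\le q_1F(s)\min\{1,\varepsilon/s\}. \tag{11}$$
The letter $C$ denotes positive constants that may change from line to line.

**Lemma 6.** *Let $\varphi\in\mathcal I$ be concave or convex, $\mu_1\in\mathcal M$ and $R>0$. There is $\kappa>0$ with the following property. If $Q$ minimizes (R) for a finite measure $\mu\ge\mu_1$, and $Q'\in\mathcal C$ satisfies $Q\subset Q'\subset RB$, then*
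$$A(Q')-A(Q)\ge\kappa\,\big(D(Q)-D(Q')\big).$$

*Proof.* Let $\Delta=D(Q)-D(Q')\in[0,c)$ and $t=1-\Delta/(2cq_1)\ge1/2$. Bernoulli's inequality gives $t^{q_1}\ge1-\Delta/c$. Hence $D(tQ')\le t^{-q_1}(c-\Delta)\le c$, and so $A(Q)\le A(tQ')$.

By (9) for $\mu_1$, we have $h_{Q'}\ge\eta R_0$ on a set of $\mu$-measure at least $\eta$. The difference quotients of $\varphi$ on $[\eta R_0/2,R]$ have a lower bound $m>0$. Thus
$$A(Q')-A(Q)\ge A(Q')-A(tQ')\ge m\eta^2R_0(1-t)=\frac{m\eta^2R_0}{2cq_1}\,\Delta.\qquad∎$$

### Theorem 2(a): sufficiency

Write $J_v(\varepsilon)=\int F(r)\min\{1,\varepsilon/r\}\,du$ for the integral in (3). Suppose a minimizer $Q$ of (R) is not in $\mathcal K$. Choose $v$ as in (8), and let $Q'=Q+\varepsilon B$ with $0<\varepsilon\le1$.

Since $\varphi$ is subadditive, $A(Q')-A(Q)\le\mu(S)\varphi(\varepsilon)$. By (11), (8) and (2), $D(Q)-D(Q')\ge J_v(\varepsilon)/C$. Lemma 6 gives $J_v(\varepsilon)\le C\varphi(\varepsilon)$ with $C$ independent of $\varepsilon$. This contradicts (3).

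### Theorem 2(a): necessity

Suppose (3) fails at $v$. Then $\int F(r)\,du<\infty$, so $J_v$ is bounded and $J_v(\varepsilon)\le C\varphi(\varepsilon)$ for all $\varepsilon>0$. Also $D(bH)\le c$ for some $b$. For $M\ge1$ let
$$\mu=\mu_M=\sigma|_{S_-}+M\delta_v\in\mathcal M.$$
Suppose $Q$ solves (P), and put $h=h_Q$ and $\varepsilon=h(v)>0$. All constants below are independent of $M$.

Since $\int\varphi(h)\,d\mu_1\le A(bH)=\varphi(b)\sigma(S_-)$, estimate (9) gives $Q\subset RB$ with a constant $R\ge1$. Take $\kappa$ from Lemma 6, and fix $\delta\in(0,1]$ with $\kappa c_0\min_uF(\delta,u)>1$.

*Step 1: $h\ge\delta$ on $S_-$.* Let $Q'=\operatorname{conv}(Q\cup\delta H)$. Then $h_{Q'}(v)=\varepsilon$, and $h_{Q'}=\max\{h,\delta\}$ on $S_-$. Put $I=\int_{S_-}(1-h/\delta)_+\,du$. Concavity of $\varphi$ and (11) give
$$A(Q')-A(Q)\le I,\qquad D(Q)-D(Q')\ge c_0\min_uF(\delta,u)\,I.$$
Lemma 6 forces $I=0$, which proves the claim.

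*Step 2: a better competitor.* By Lemma 5(c), $Q$ is defined by the inequalities $x\cdot v\le\varepsilon$ and $x\cdot u\le h(u)$ for $u\in S_-$. By Step 1, every point of $\delta H+\varepsilon v$ satisfies them. So $Q_1=Q-\varepsilon v$ contains $\delta H$. Its support function $h_1$ satisfies
$$h_1(v)=0,\qquad h_1\ge\delta r/2,\qquad|h_1-h|\le\varepsilon.$$
By (11) and (2),
$$D(Q_1)-c\le\int\big(F(h_1)-F(h_1+\varepsilon)\big)\,du\le CJ_v(\varepsilon)\le C\varphi(\varepsilon).$$
By (2) and $\varepsilon\le R$, there is $t$ with $1\le t\le1+C\varphi(\varepsilon)$ and $D(tQ_1)\le c$.

Concavity gives $\varepsilon\le R\varphi(\varepsilon)$, so $th_1\le h+C\varphi(\varepsilon)$. Since $\varphi$ is Lipschitz on $[\delta,\infty)$, Step 1 yields
$$A(tQ_1)\le A(Q)+(C-M)\varphi(\varepsilon).$$
For $M>C$ this contradicts Lemma 5(b). So (P) has no solution for large $M$.

### Theorem 2(b): sufficiency

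Let $Q\subset RB$ minimize (R), and put $h=h_Q$. For $0<\tau<\varphi(R)$, let $Q_\tau$ be the closed convex hull of the sets
$$\Big(1-\frac\tau{\varphi(s)}\Big)Q+\frac\tau{\varphi(s)}\,2sB,\qquad\varphi^{-1}(\tau)\le s\le R.$$
Its support function is
$$h_\tau=\max_s\Big(h+\frac{\tau\,(2s-h)}{\varphi(s)}\Big),$$
and $Q\subset Q_\tau\subset2RB$. Convexity of $\varphi$ gives
$$\varphi(h_\tau)\le\varphi(h)+\tau\sup_{0<s\le R}\frac{\varphi(2s)}{\varphi(s)},$$
so $A(Q_\tau)-A(Q)\le C\tau$.

At a point where $\varphi(h)\ge\tau$, the choice $s=h$ gives $h_\tau\ge h+\tau h/\varphi(h)$. By (11),
$$D(Q)-D(Q_\tau)\ge c_0\tau\int_{\{\varphi(h)\ge\tau\}}\frac{F(h)}{\varphi(h)}\,du.$$
Apply Lemma 6 and let $\tau\downarrow0$. Since $h>0$ almost everywhere, we obtain $\int F(h)/\varphi(h)\,du<\infty$.

If $Q\notin\mathcal K$, then (8), (2) and the doubling condition on $\varphi$ give $\int F(r)/\varphi(r)\,du<\infty$ for some $v$. This contradicts (4).

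### Theorem 2(b): necessity

Suppose (4) fails at $v$ and $F(\cdot,u)$ is convex. Then $\int F(r)\,du<\infty$. By (2) and (7) we can choose $b$ with $D(bH)=c$. Put $h_0=bh_H$ and, for $u\ne v$,
$$f(u)=-\frac{F'(h_0(u),u)}{\varphi'(h_0(u))},$$
where primes denote right derivatives in $s$. We have $q_0F(s)\le-sF'(s)\le q_1F(s)$ and $s\varphi'(s)\ge\varphi(s)$. Hence
$$0<f\le q_1\frac{F(h_0)}{\varphi(h_0)}\le C\,\frac{F(r)}{\varphi(r)},$$
and so $\mu=f\sigma\in\mathcal M$.

Let $Q\in\mathcal K$ satisfy $D(Q)=c$, and put $h=h_Q$. Convexity of $\varphi$ and of $F$ gives
$$f\big(\varphi(h)-\varphi(h_0)\big)+F(h)-F(h_0)\ \ge\ F(h)-F(h_0)-F'(h_0)(h-h_0)\ \ge\ 0.$$
The last inequality is strict where $h\ge(1+1/q_0)h_0$, and in particular near $v$. Integration gives $A(Q)>A(bH)$. By Lemma 5(b), $Q$ is not a solution. This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

(a) For $p\ge1$, condition (4) reads $\int_0^1s^{n-2-p-q}ds=\infty$, that is, $p+q\ge n-1$.

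For $p<1$ use (3). The integral $J_v(\varepsilon)$ is infinite if $q\ge n-1$, is comparable to $\varepsilon^{n-1-q}$ if $n-2<q<n-1$, and is $O(\varepsilon\log(1/\varepsilon))$ if $q\le n-2$. So (3) holds exactly when $p+q>n-1$.

(b) Let $\mu=f\sigma$ with $f\in L^k$, and suppose a minimizer $Q$ of (R) is not in $\mathcal K$. Put $h=h_Q$ and $g=(1-h/s)_+$ for $0<s\le1$. On $(0,1]$ we have $x^{-q}-1\ge q(1-x)$ and $1-x^p\le\max\{1,p\}(1-x)$. So Lemma 6 with $Q'=\operatorname{conv}(Q\cup sB)$, followed by Hölder's inequality, gives
$$s^{-p-q}\int g\,du\le C\int gf\,du\le C\,\|f\mathbf 1_{\{h<s\}}\|_k\Big(\int g\,du\Big)^{1-1/k}.$$
By (8), $\int g\,du\ge s^{n-1}/C$. Hence $\|f\mathbf 1_{\{h<s\}}\|_k\ge1/C$ for all small $s$. This is impossible, because $h>0$ almost everywhere.

Now let $k>1$. Since $q<n-1$, we can choose $b$ with $D(bH)=c$. Put $h_0=bh_H$ and $f=h_0^{-p-q}$. By (7), $f\in L^{k'}$ for all $k'<k$. For $u\ne v$, the function $s\mapsto f(u)s^p/p+s^{-q}/q$ has its unique minimum at $s=h_0(u)$. Integrating, we get $A(Q)>A(bH)$ for $\mu=f\sigma$ and every $Q\in\mathcal K$ with $D(Q)=c$. So (P) has no solution. ∎

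## 5. Proof of Theorem 4

Let $G=t^q$, $\alpha=q-n$ and $d\nu=|x|^\alpha dx$. Then $D(Q)=q\,\nu(Q^\circ)$.

### 5.1 Simplices

For a matrix $T\ne0$ with $n$ columns and for $z\in(0,\infty)^n$, put
$$\Phi_T(z)=\int_{\mathbb R^n_+}e^{-z\cdot x}|Tx|^\alpha dx=\Gamma(q)\int_{S\cap\mathbb R_+^n}(z\cdot x)^{-q}|Tx|^\alpha\,d\sigma(x). \tag{12}$$
If $T$ is invertible with columns $y_1,\dots,y_n$, a change of variables gives
$$\nu\big(\operatorname{conv}\{o,y_1/z_1,\dots,y_n/z_n\}\big)=\frac{|\det T|}{\Gamma(q+1)}\,\Phi_T(z). \tag{13}$$

Call a function of $z$ *$p$-convex* if it is convex in the variables $w_i=z_i^p$. We will use one elementary fact. For a positive function $\Psi$ on an open orthant that is homogeneous of degree $-\gamma<0$, convexity, log-convexity and convexity of a sublevel set $\{\Psi\le c\}$ are equivalent. Indeed, the last property makes the $1$-homogeneous function $\Psi^{-1/\gamma}$ concave, and then $\Psi$ is log-convex.

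For the rest of §5.1, and in §5.2, assume $q>n-1$, that is, $\alpha>-1$.

The function $\Phi_T$ and its $z$-derivatives are then finite and jointly continuous in $T\ne0$ and $z$. This is clear for $\alpha\ge0$. For $\alpha<0$, bound $|Tx|^\alpha$ by $|\theta\cdot x|^\alpha$, where $\theta$ is the longest row of $T$. These bounds are, locally uniformly in $T$, bounded in $L^k(S)$ for some $k>1$. This gives uniform integrability in (12).

Fix $T$ and $z$. Let $X_i=z_ix_i$, where $x\in\mathbb R^n_+$ has density proportional to $e^{-z\cdot x}|Tx|^\alpha$. Along a path on which $w$ is affine, write $z_i'=a_iz_i$. Then $z_i''=(1-p)a_i^2z_i$, and differentiation gives
$$\begin{aligned}\Phi_T''/\Phi_T&=\mathbb E(a\cdot X)^2-(1-p)\sum_ia_i^2\,\mathbb EX_i,\\(\log\Phi_T)''&=\operatorname{Var}(a\cdot X)-(1-p)\sum_ia_i^2\,\mathbb EX_i.\end{aligned} \tag{14}$$
The same formulas hold with $p=0$ along paths on which each $\log z_i$ is affine.

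If $T$ is a single row $\theta$, then $X$ has the law of $X^{\theta'}$ with $\theta'$ proportional to $(\theta_i/z_i)_i$. By (5) and (14),
$$\Phi_\theta\text{ is $p$-convex for every row }\theta\ne0\quad\Longleftrightarrow\quad p\ge p_*. \tag{15}$$
Finally, $|y|^\alpha=C\int_S|\theta\cdot y|^\alpha d\theta$. So every nonzero $n\times n$ matrix satisfies
$$\Phi_T=C\int_S\Phi_{\theta^{\mathsf T}T}\,d\theta. \tag{16}$$

### 5.2 Proof of (d)

The ratio in (5) is positive. It is jointly continuous in $(\theta,a,q)$, by the same uniform integrability. By compactness, $p_*$ is continuous and $p_*<1$. If $q=n$, the $X_i^\theta$ are independent standard exponential variables, so $p_*=0$.

For $\theta=(1,-1,0,\dots,0)$, direct integration gives
$$\Phi_\theta(z)=\Gamma(1+\alpha)\,\frac{z_1^{-1-\alpha}+z_2^{-1-\alpha}}{(z_1+z_2)\,z_3\cdots z_n}.$$
By homogeneity in $(z_1,z_2)$, we have $\mathbb E(X_1+X_2)=2+\alpha$. Along $z=(e^s,e^{-s},1,\dots,1)$, the function $\Phi_\theta$ is a constant multiple of $\cosh((1+\alpha)s)/\cosh s$. So (5) and (14) give, for all $s$,
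$$(2+\alpha)\,p_*\ge\frac1{\cosh^2s}-\frac{(1+\alpha)^2}{\cosh^2((1+\alpha)s)}.$$
At $s=0$ this says $p_*\ge-\alpha=n-q$. If $\alpha>0$, the right side is positive for large $s$, so $p_*>0$.

It remains to prove $p_*(2,q)\le2-q$ for $1<q\le2$. By continuity we may assume $\theta_1\ne\theta_2$. Then $X^\theta=Y(U,1-U)$ with $Y$ and $U$ independent. Here $Y$ has the Gamma$(q)$ law, and $U$ has density proportional to $|s-y|^{q-2}$ on $[0,1]$ for some real $y$. By symmetry assume $y\le1/2$. Put $m=\mathbb EU$, $V=\operatorname{Var}U$ and $\ell=a_1m+a_2(1-m)$. The ratio in (5) equals
$$\frac{\ell^2+(q+1)V(a_1-a_2)^2}{\ell^2+m(1-m)(a_1-a_2)^2}.$$
Integrating the derivative of $s(1-s)(s-y)|s-y|^{q-2}$ over $[0,1]$ gives
$$(q+1)V=(q-1)m(1-m)+(1-2m)(m-y).$$
Reflecting the density about $1/2$ shows $m\le1/2$. Also $m\ge y$: this is trivial if $y\le0$, and otherwise follows from the symmetry of the density on $[0,2y]$. So the ratio is at least $q-1$, as required. ∎

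### 5.3 Proof of (a) and of sufficiency in (b) and (c)

First let $q\le n-1$, so that $p\ge1$. Then $M_{p,t}(h_K,h_L)$ is a support function, and (6) follows from the convexity of $w^{-q/p}$. For distinct solutions $K,L$ and $t=1/2$, the inequality is strict. Their combination would then be a minimizer of (R) in $\mathcal K$ with $D<c$, contrary to Lemma 5(b). This proves (a) in this case.

For $q>n-1$ we use the next lemma. Its second part is what gives uniqueness at the endpoint $p=p_*$.

**Lemma 7.** *Let $q>n-1$, $p>0$ and $p\ge p_*$. Let $0<b_1<b_2$. For continuous $f_0,f_1:S\to[b_1,b_2]$ and $t\in[0,1]$,*
$$D\big([M_{p,t}(f_0,f_1)]\big)\le(1-t)D([f_0])+tD([f_1]). \tag{17}$$
*Moreover, there are $p'\in(0,p)$ and $\delta>0$, depending only on $n,p,q,b_1,b_2$, such that (17) holds with $p'$ in place of $p$ whenever $\|f_0-f_1\|_\infty\le\delta$.*

*Proof.* Let $f=M_{p,t}(f_0,f_1)$. Then $[f]^\circ=\operatorname{conv}\{u/f(u):u\in S\}$. Approximate this body from inside by polytopes $P\supset B/(2b_2)$ with vertices of the form $u/f(u)$. Following [6], triangulate the facets of $P$ without new vertices and take cones from $o$.

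Consider one resulting simplex $\Sigma=\operatorname{conv}\{o,y_1,\dots,y_n\}$, where $y_i=u_i/f(u_i)$. Let $T$ have columns $y_i$. For $j=0,1$ put
$$z_i^j=f_j(u_i)/f(u_i),\qquad\Sigma_j=\operatorname{conv}\{o,y_1/z_1^j,\dots,y_n/z_n^j\}\subset[f_j]^\circ.$$
We have $(1-t)(z_i^0)^p+t(z_i^1)^p=1$. By (15) and (16), $\Phi_T$ is $p$-convex. So (13) gives
$$\nu(\Sigma)\le(1-t)\nu(\Sigma_0)+t\,\nu(\Sigma_1).$$
The simplex $\Sigma_j$ spans the same cone as $\Sigma$. Hence, for fixed $j$, the simplices $\Sigma_j$ have disjoint interiors. Summing and letting $P\to[f]^\circ$ proves (17).

For the second assertion, let $\mathbf 1=(1,\dots,1)$. Let $\mathcal T$ be the set of $n\times n$ matrices whose columns have length at most $1/b_1$ and for which $T^{\mathsf T}\xi=\mathbf 1$ for some $\xi$ with $|\xi|\le2b_2$. This set is compact and does not contain $0$. Every matrix used above lies in $\mathcal T$, whatever the exponent of the mean: take $\xi$ so that the facet lies in $\{x:\xi\cdot x=1\}$.

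We claim that, for $T\in\mathcal T$, the Hessian of $w\mapsto\Phi_T(w^{1/p})$ at $\mathbf 1$ is positive definite. By (15), each row in (16) contributes a positive semidefinite Hessian. By continuity it suffices to find one whose contribution is definite.

Take $\theta=\xi/|\xi|$, so that the row is a multiple of $\mathbf 1$. The corresponding $X$ is a Gamma$(q)$ variable times an independent uniform point of the standard simplex. Thus
$$\mathbb EX_i=\frac qn,\qquad\mathbb EX_iX_j=\frac{q(q+1)}{n(n+1)}(1+\delta_{ij}).$$
By (14), for this row,
$$\frac{\Phi''}{\Phi}\ge\frac qn\Big(p-\frac{n-q}{n+1}\Big)|a|^2.$$
The bracket is positive, because $p>0$ and $p\ge p_*\ge n-q$. This proves the claim.

By compactness of $\mathcal T$ and continuity, there are $p'\in(0,p)$ and a cube about $\mathbf 1$ on which $w\mapsto\Phi_T(w^{1/p'})$ is convex for all $T\in\mathcal T$. If $\|f_0-f_1\|_\infty\le\delta$, then $|z_i^j-1|\le\delta/b_1$. For small $\delta$, the first part of the proof therefore applies with $p'$. ∎

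Lemma 7 gives (6). To prove (a), suppose two distinct solutions have support functions $h_0,h_1$, and let $A_{\min}$ be the minimal value. By Lemma 5(c), $\mu\{h_0\ne h_1\}>0$. Put $f_t=M_{p,t}(h_0,h_1)$. By (17) and the convexity of $\varphi(s^{1/p})$,
$$D([f_t])\le c,\qquad\int\varphi(f_t)\,d\mu\le A_{\min}\qquad(0\le t\le1).$$

Take $t>0$ small and let $g=M_{p',1/2}(h_0,f_t)$. The second part of Lemma 7 gives $D([g])\le c$. Also $g\le M_{p,1/2}(h_0,f_t)=f_{t/2}$, with strict inequality wherever $h_0\ne h_1$. Since $h_{[g]}\le g$,
$$A([g])\le\int\varphi(g)\,d\mu<\int\varphi(f_{t/2})\,d\mu\le A_{\min}.$$
This contradicts Lemma 5(b), and proves (a).

Sufficiency in (b) follows from (a) and Corollary 3(a). Note that $p+q=n-1$ forces $q<n-1$, so in that case $p\ge p_*=1$.

### 5.4 Necessity in (b) and (c)

Let $u_1,\dots,u_n\in S$ be a basis, and let $u_0=-\sum_{i=1}^nu_i/|\sum_{i=1}^nu_i|$. For $w\in[0,\infty)^{n+1}$ put
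$$P_w=\{x:x\cdot u_i\le w_i^{1/p},\ 0\le i\le n\}.$$
This is a simplex, or $\{o\}$ if $w=0$. It depends continuously on $w$, and $h_{P_w}(u_i)=w_i^{1/p}$.

**Lemma 8.** *If $w\mapsto D(P_w)$ is convex on $(0,\infty)^{n+1}$ for every basis, then $p\ge p_*$.*

*Proof.* As $w_0\to\infty$, the body $P_w^\circ$ decreases to $\operatorname{conv}\{o,u_1/w_1^{1/p},\dots,u_n/w_n^{1/p}\}$. By (13), $\Phi_T$ is $p$-convex for every invertible $T$ with unit columns. Rescaling the variables extends this to all invertible $T$.

If $q>n-1$, let $T$ tend to a matrix with a single nonzero row, and apply (15).

If $q\le n-1$, choose $T_\varepsilon$ with $|T_\varepsilon x|^2=(x_1-x_2)^2+\varepsilon^2|x|^2$. Since $\alpha\le-1$, the total mass of $|T_\varepsilon x|^\alpha d\sigma$ tends to infinity as $\varepsilon\to0$. The densities stay bounded outside any neighbourhood of $\{x_1=x_2\}$, and they are invariant under the orthogonal maps fixing $e_1-e_2$. After normalization, these measures therefore converge weakly to the uniform probability measure on $S\cap\{x_1=x_2\}$. That measure gives no mass to the boundary of $\mathbb R_+^n$.

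By (12), the normalized functions $\Phi_{T_\varepsilon}$ converge pointwise to a $p$-convex function of the form $\Psi(z_1+z_2,z_3,\dots,z_n)$, where $\Psi$ is strictly decreasing in its first variable. Compare $(z_1,z_2)=(1,2)$ and $(2,1)$ with their coordinatewise $p$-mean. Then $p$-convexity requires
$$2\Big(\frac{1+2^p}{2}\Big)^{1/p}\ge3,$$
which means $p\ge1$. ∎

The $L_p$ combination of $P_w$ and $P_{w'}$ is contained in $P_{(1-t)w+tw'}$. So (6) implies the hypothesis of Lemma 8. This completes (c).

For (b), let $\varphi=s^p$ and suppose (P) has exactly one solution for every $\mu\in\mathcal M$. Corollary 3 gives $p+q\ge n-1$. The relevant condition of Theorem 2 holds, so its proof shows that all minimizers of (R) lie in $\mathcal K$. Hence (R) has exactly one minimizer for every $\mu$.

Fix a basis and let
$$Z=\{w\in[0,\infty)^{n+1}:D(P_w)\le c\}.$$
This set is nonempty and closed, and increasing a coordinate preserves membership in it. Every $Q$ admissible for (R) is contained in $P_w$ with $w=(h_Q(u_i)^p)_i\in Z$. So for $\lambda\in(0,\infty)^{n+1}$, each minimizer of $\lambda\cdot w$ on $Z$ gives a minimizer $P_w$ of (R) for $\mu=\sum\lambda_i\delta_{u_i}$. Thus there is a unique such minimizer $w(\lambda)$.

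The map $w(\lambda)$ is locally bounded, so uniqueness makes it continuous. Put $g(\lambda)=\lambda\cdot w(\lambda)$. From
$$(\lambda'-\lambda)\cdot w(\lambda')\le g(\lambda')-g(\lambda)\le(\lambda'-\lambda)\cdot w(\lambda)$$
we see that $g$ is differentiable with $\nabla g(\lambda)=w(\lambda)$.

We now show that $Z$ is convex, by an argument in the spirit of the Arrow–Barankin–Blackwell theorem. Let $y\in\operatorname{conv}Z$ and $\varepsilon>0$. Since $g(\lambda)\le\lambda\cdot y$, the function
$$g(\lambda)-\lambda\cdot y+\varepsilon\sum_i(\log\lambda_i-\lambda_i)$$
attains its maximum on $(0,\infty)^{n+1}$. At a maximum point,
$$w_i(\lambda)=y_i+\varepsilon-\varepsilon/\lambda_i<y_i+\varepsilon\qquad(0\le i\le n).$$
Hence $y+\varepsilon\mathbf 1\in Z$. Letting $\varepsilon\to0$ gives $y\in Z$.

The function $w\mapsto D(P_w)$ is homogeneous of degree $-q/p$, so convexity of $Z$ makes it convex on $(0,\infty)^{n+1}$. Lemma 8 gives $p\ge p_*$. This completes the proof of Theorem 4. ∎

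The argument also shows that, in the existence range of Corollary 3(a), uniqueness for $p<p_*$ already fails for a measure with $n+1$ atoms.
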